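\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title[Connectivity threshold in a scale-free network]{The Range of Poisson Approximation and the Connectivity Threshold in a Scale-free Random Connection Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the scale-free random connection model on the $d$-dimensional unit torus, $d\ge1$. The vertices form a Poisson process of intensity $s$ and carry Pareto weights of index $\be$, and $x,y$ are adjacent with probability $1-\exp(-\eta W_xW_y(r/|x-y|)^{\al})$. Let $r$ be scaled so that the mean number of vertices of degree $k$ tends to $e^{-\xi}$ in the connectivity regime. We show that this number converges to a Poisson variable with mean $e^{-\xi}$ if and only if $\be>\min\{1,d/\al\}$ or $(\al,\be)=(d,1)$. On the rest of the curve $\be=\min\{1,d/\al\}$ the limit is a Poisson law mixed by a multiplicative chaos, and below the curve the limit is zero. For all $\al,\be>0$ we prove that, with high probability, the graph becomes $(k+1)$-connected exactly when its minimum degree reaches $k+1$, and we find the limit law of this threshold. In the Poisson range the probability of connectivity tends to $\exp(-e^{-\xi})$, which settles a problem left open by Iyer and Jhawar.
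\end{abstract}

\maketitle

\section{Introduction}

Many large networks have short distances, strong clustering and very unequal degrees. A simple way to obtain all three is to place the vertices in space, give them heavy-tailed weights, and let the probability of an edge increase with the weights and decay polynomially with the distance. On the lattice this is the scale-free percolation model of Deijfen, van der Hofstad and Hooghiemstra \cite{DHH}. Its continuum version is due to Deprez and W\"uthrich \cite{DW}. There, vertices $x,y$ are joined with probability
\begin{equation}
1-\exp\left(-\frac{\eta W_xW_y}{(|x-y|/r)^{\al}}\right),\qquad\mbox{where } P(W>w)=w^{-\be},\quad w\ge1.
\label{eq:model}
\end{equation}
In $\bR^d$ the degrees are finite when $\min\{\al,\al\be\}>d$, and they then have infinite variance if $\al\be\le2d$. On a torus the model makes sense for all $\al,\be>0$, and one can ask how large $r$ must be for the graph to be connected.

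In the classical models the answer is decided by the vertices of smallest degree. With high probability (whp), the Erd\H{o}s--R\'enyi graph \cite{BT} and the random geometric graph \cite{P99} become $k$-connected as soon as their minimum degree is $k$. For inhomogeneous graphs given by a fixed kernel, see \cite{DF} and the recent hitting time theorem in \cite{GKP}. For random connection models, Poisson limits for the number of isolated vertices were obtained by Mao and Anderson \cite{MA} and by Penrose \cite{P18}. Passing from there to connectivity is harder. Penrose \cite{P16} did so for unweighted connection functions under an exponential-type decay condition, which excludes (\ref{eq:model}). A sufficient condition for other connection functions is given in \cite{I18}, and dimension one is studied in \cite{WDG}.

The work closest to this paper is that of Iyer and Jhawar \cite{IJ}, who consider (\ref{eq:model}) on the torus with $d\ge2$. They find a scaling under which the mean of the number $D_k$ of vertices of degree $k$ tends to $e^{-\xi}$. They prove that $D_k$ is asymptotically Poisson when
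\begin{equation}
\al>d,\qquad \be>1,\qquad \al\be>\max\{2d,\,(k+1)d,\,(2k+3)(\al-d)\}.
\label{eq:IJ}
\end{equation}
This excludes degrees of infinite variance, and for given $\al,\be$ it covers only finitely many $k$. They also prove connectivity when $r$ is larger than the isolation threshold by a certain constant factor, and leave open whether the two thresholds agree.

Later, Hirsch, Jahnel, Jhawar and Juh\'asz \cite{HJJJ} proved a process-level Poisson approximation for the vertices of degree $k$ when the weights can be arbitrarily close to zero. For the connection function (\ref{eq:model}), their assumptions on the decay and the right tail amount to $\al>d$ and $\be>1$. Weights of infinite mean were recently treated by Andreis, Avena, Hazra and Matteini \cite{AAHM} in the non-spatial graph with edge probabilities $\min\{\varepsilon W_iW_j,1\}$. They show that the Poisson process of the largest weights governs that graph and that its connectivity threshold is not sharp.

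We shall solve both problems of \cite{IJ} for all $d\ge1$, $\al,\be>0$ and $k\ge0$. Condition (\ref{eq:IJ}) is replaced by a necessary and sufficient condition that does not involve $k$, and we identify the limit when it fails. The thresholds for $(k+1)$-connectivity and for minimum degree $k+1$ turn out to be equal whp, with no condition on the parameters.

The proofs exploit the fact that, given the positions and weights, the edges are independent. We apply Stein's method conditionally, which leaves only the conditional mean to be understood. Dependence at short range is controlled by a concavity inequality: wherever two vertices lie, their joint neighbourhood is on average at least as large as the neighbourhood of one vertex of weight two. The same inequality shows that vertices of low degree are not adjacent. Connectivity then follows by the usual sprinkling scheme, using an isoperimetric estimate and a reliability bound of the kind proved in \cite{LP,Alon}. On the critical curve we use a martingale of the type studied by Kahane \cite{K} and Barral and Mandelbrot \cite{BM}, and we compare second moments as in small subgraph conditioning \cite{J}. Below the curve we condition on the largest weights, as in \cite{AAHM}.

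\section{The inhomogeneous random connection model}

Let $d\ge1$. We regard $S=(-\frac12,\frac12]^d$ as a torus and write $|x-y|$ for the toroidal distance. Let $\theta_d$ be the volume of the Euclidean unit ball, and put $I(p)=\int_S|z|^{-p}dz$, which is finite for $p<d$. On $S\times(0,\infty)$ define the measure
\[ \mu(dz,dy)=dz\,\be y^{-\be-1}dy. \]
Its restriction to $\bX=S\times[1,\infty)$ is the law of a uniform position with an independent weight $W$ as in (\ref{eq:model}). The vertex set is a Poisson process $\cP_s$ on $\bX$ with intensity $s\mu$. For $u=(x_u,w_u)$ and $v=(x_v,w_v)$ let
\[ \vp(u,v)=w_uw_v|x_u-x_v|^{-\al},\qquad g_t(u,v)=1-e^{-t\vp(u,v)}. \]
Attach independent standard exponential variables $\mathcal E_{uv}$ to the pairs of vertices. The graph $G_s(t)$ has the edge $uv$ when $\mathcal E_{uv}\le t\vp(u,v)$. These graphs increase with $t$, and for $t=\eta r^{\al}$ we obtain the model (\ref{eq:model}).

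If a vertex of weight $w$ is added to $G_s(t)$, its degree is Poisson with mean $s\Psi(tw)$, where
\[ \Psi(t)=\int_SE\big[1-e^{-tW|z|^{-\al}}\big]\,dz. \]
The function $\Psi$ is smooth and concave on $(0,\infty)$ and increases strictly from $0$ to $1$. Throughout, we put
\[ \ga=\min\{1,d/\al\},\qquad \del=\min\{\be,\ga\}. \]

\section{Statements of main results}

Fix an integer $k\ge0$ and $\xi\in\bR$. Let $t_s=t_s(\xi)$ be any function of $s$ with
\begin{equation}
s\Psi(t_s)=\log s+(k-1)\log\log s+\xi+\log\frac{\be}{k!\,\del}+o(1).
\label{eq:scaling}
\end{equation}
The first order behaviour of $t_s$ is given by Lemma~\ref{lem:Psi}. Let $D_j$ be the number of vertices of degree $j$ in $G_s(t_s)$, and let $D_{\le k}=D_0+\dots+D_k$. We write $Po(\lam)$ for a Poisson variable with mean $\lam$, and for the corresponding mixture if $\lam$ is random. Unless otherwise indicated, limits are taken as $s\to\infty$.

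\begin{thm}\label{thm:mean}
For all $\al,\be>0$ we have $E[D_k]\to e^{-\xi}$. If $\min\{\al,\al\be\}>d$, then (\ref{eq:scaling}) holds for $t_s=\eta r_s^{\al}$, where
\begin{equation}
r_s^d=\frac1{c_0s}\Big(\log s+(k-1)\log\log s+\xi+\log\frac{\al\be}{k!\,d}\Big),\qquad
c_0=\frac{\theta_d\al\be}{\al\be-d}\,\eta^{d/\al}\,\Gamma\Big(1-\frac d\al\Big).
\label{eq:explicit}
\end{equation}
\end{thm}

Formula (\ref{eq:explicit}) is the scaling of \cite{IJ}. In the version we quote, the area $d\theta_d$ of the unit sphere appears in $c_0$ as $2\pi$, its value for $d=2$.

To describe the limits that are not Poisson we need some notation. For $h>0$ let $\Pi^h$ be a Poisson process on $S\times(0,\infty)$ with intensity $h\mu$, and let $\Pi^h_\ep$ be the finite set of its points $(z,y)$ with $y>\ep$. For a countable set $H\subset S\times(0,\infty)$ put
\[ Z_H(x)=\sum_{(z,y)\in H}y\,|x-z|^{-\al}. \]
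When $\be=\ga$ and $\al\ne d$, define
\begin{equation}
h=\begin{cases}1/(\theta_d\Gamma(1-\be)),&\al>d,\\ 1/I(\al),&\al<d,\end{cases}
\qquad M_\ep=\frac{\int_S\exp(-Z_{\Pi^h_\ep}(x))\,dx}{E[\exp(-Z_{\Pi^h_\ep}(0))]},\qquad M=\lim_{\ep\downarrow0}M_\ep.
\label{eq:M}
\end{equation}
By Lemma~\ref{lem:M} the limit exists, $M>0$ almost surely, $E[M]=1$ and $0<\mathrm{Var}(M)<\infty$.

\begin{thm}\label{thm:poisson}
Let $d\ge1$, $\al,\be>0$ and $k\ge0$, and let $t_s$ satisfy (\ref{eq:scaling}).
\begin{enumerate}[(i)]
\item If $\be>\ga$ or $(\al,\be)=(d,1)$, then $D_k\xrightarrow{d}Po(e^{-\xi})$. If $\be>\ga$, there is also a $c>0$ such that $d_{TV}\big(D_{\le k},Po(E[D_{\le k}])\big)=O(s^{-c})$.
\item If $\be=\ga$ and $\al\ne d$, then $D_k\xrightarrow{d}Po(e^{-\xi}M)$, and this limit is not a Poisson law.
\item If $\be<\ga$, then $P(D_k=0)\to1$.
\end{enumerate}
\end{thm}

Part (i) contains the whole range $\min\{\al,\al\be\}>d$ in which the model on $\bR^d$ has finite degrees.

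We turn to connectivity. A graph is $(k+1)$-connected if it has at least $k+2$ vertices and deleting at most $k$ of them always leaves a connected graph. Define
\[ \tau_k=\min\{t: G_s(t)\mbox{ has minimum degree at least }k+1\},\]
\[ \sigma_k=\min\{t:G_s(t)\mbox{ is $(k+1)$-connected}\}. \]
Clearly $\tau_k\le\sigma_k$.

\begin{thm}\label{thm:hitting}
For all $d\ge1$, $\al,\be>0$ and $k\ge0$, we have $P(\sigma_k=\tau_k)\to1$.
\end{thm}

The last result gives the law of this threshold. For $H$ as above, put
\[ \zeta_k(H)=\inf\{Z_{H\setminus R}(x):\ x\in S,\ R\subset H,\ |R|\le k\}. \]

\begin{thm}\label{thm:law}
Let $d\ge1$, $\al,\be>0$ and $k\ge0$.
\begin{enumerate}[(i)]
\item If $\be\ge\ga$ and $t_s$ satisfies (\ref{eq:scaling}), then
\[ P\big(G_s(t_s)\mbox{ is $(k+1)$-connected}\big)\to
\begin{cases}\exp(-e^{-\xi}),&\be>\ga\mbox{ or }(\al,\be)=(d,1),\\ E[\exp(-e^{-\xi}M)],&\be=\ga,\ \al\ne d.\end{cases} \]
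\item If $\be<\ga$, then $\zeta_k(\Pi^1)$ is a non-constant random variable with values in $(0,\infty)$, and
\[ \frac{s^{1/\be}\sigma_k}{\log s}\xrightarrow{d}\frac1{\zeta_k(\Pi^1)}. \]
\end{enumerate}
\end{thm}

The statement left open in \cite{IJ} is part (i) with $k=0$ under (\ref{eq:IJ}).

\section{Proofs}

The letters $c,C$ stand for positive constants that do not depend on $s$ and may vary between occurrences. We use the Mecke formula, the marking theorem and the Laplace functional of a Poisson process as in \cite{LaP}. We also often use the inequality
\begin{equation}
1-e^{-y}\le y^p,\qquad y\ge0,\quad 0<p\le1.
\label{eq:power}
\end{equation}
Write $\pi_j(\lam)=e^{-\lam}\lam^j/j!$, $m(w)=s\Psi(t_sw)$ and $L=m(1)\sim\log s$.

\subsection{Proof of Theorem~\ref{thm:mean}}
The Mecke formula gives $E[D_j]=sE[\pi_j(m(W))]$. By (\ref{eq:scaling}) and Lemma~\ref{lem:one} below,
\begin{equation}
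E[D_k]\sim\frac{\be}{\del}\,\frac{sL^{k-1}e^{-L}}{k!}\to e^{-\xi},\qquad E[D_j]\to0\quad\mbox{for }j<k.
\label{eq:means}
\end{equation}
The assertion about (\ref{eq:explicit}) follows from the last part of Lemma~\ref{lem:Psi}, since $c_*(\eta r_s^\al)^{d/\al}=c_0r_s^d$ and $sr_s^{\al p}\to0$ for $p>d/\al$. \qed

\begin{lem}\label{lem:Psi}
Let $a=d/\al$, and let $q+1$ be the number of entries of $(1,\be,a)$ that equal $\del$. As $t\downarrow0$,
\[ \Psi(t)\sim c_*t^{\del}\Big(\log\frac1t\Big)^q,\qquad
c_*=\begin{cases}
\theta_d\Gamma(1-a)\be/(\be-a),&a<\min\{1,\be\},\\
\theta_d\be\,\Gamma(1-\be),&a=\be<1,\\
\Gamma(1-\be)I(\al\be),&\be<\min\{1,a\},\\
\theta_d\be/(\be-1),&a=1<\be,\\
\theta_d/2,&a=\be=1,\\
I(\al),&\be=1<a,\\
I(\al)\be/(\be-1),&1<\min\{a,\be\}.
\end{cases} \]
In the first case $\Psi(t)=c_*t^a+O(t^p)$ for some $p>a$.
\end{lem}

\begin{lem}\label{lem:one}
For each $j\ge0$ we have $E[\pi_j(m(W))]\sim\be\pi_j(L)/(\del L)$. The same holds if the expectation is restricted to the event $\{W\le1+L^{-1/2}\}$.
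\end{lem}

We record some consequences of Lemma~\ref{lem:Psi}. If $t=t(s)$ satisfies $s\Psi(t)\sim\log s$, then for fixed $b>0$ and $j\ge0$,
\begin{gather}
t=s^{-1/\del+o(1)},\qquad st^{\del}\sim\del^qc_*^{-1}(\log s)^{1-q},\label{eq:t}\\
s\Psi(bt)\sim b^\del\log s,\qquad P\big(Po(s\Psi(bt))\le j\big)=s^{-b^\del+o(1)}.\label{eq:bt}
\end{gather}

\noindent\textbf{Proof of Lemma~\ref{lem:Psi}.}
We have $\Psi(t)=1-E[e^{-tY}]$, where $Y=W|U|^{-\al}$ and $U$ is uniform on $S$ and independent of $W$. As $y\to\infty$,
\[ P(Y>y)=\int_S\min\{1,y^{-\be}|z|^{-\al\be}\}\,dz\sim
\begin{cases}\theta_d\frac{\be}{\be-a}\,y^{-a},&\be>a,\\ \theta_d\be\, y^{-\be}\log y,&\be=a,\\ I(\al\be)\,y^{-\be},&\be<a.\end{cases} \]
The first two cases follow by rescaling $z$ by $y^{1/\al}$, and the third by monotone convergence. Karamata's theorem \cite[Corollary 8.1.7]{BGT} gives $\Psi(t)\sim\Gamma(1-\del)P(Y>1/t)$ if $\min\{a,\be\}<1$, and $\Psi(t)\sim t\int_0^{1/t}P(Y>y)\,dy$ if $\min\{a,\be\}=1$. In the remaining case $\Psi(t)\sim tE[Y]$. This yields the list.

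Suppose that $a<p<\min\{1,\be\}$. Since $\int_{\bR^d}(1-e^{-b\|z\|^{-\al}})dz=\theta_d\Gamma(1-a)b^a$, replacing $S$ by $\bR^d$ in the definition of $\Psi$ gives exactly $c_*t^a$. By (\ref{eq:power}) the error is at most $t^pE[W^p]\int_{\|z\|\ge1/2}\|z\|^{-\al p}dz=O(t^p)$. \qed

\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:one}.}
The concave functions $m(w)/L$ converge to $w^\del$ on $(0,\infty)$. Hence their derivatives converge to $\del w^{\del-1}$ uniformly on $[1,2]$. Thus $m(1+y/L)-L\to\del y$ for each $y\ge0$, and for large $s$,
\[ L+\del y/3\le m(1+y/L)\le2L,\qquad 0\le y\le L. \]
For $T=L$ or $T=L^{1/2}$, dominated convergence now gives
\[ \frac{L}{\pi_j(L)}E\big[\pi_j(m(W));W\le1+T/L\big]
=\int_0^T\Big(\frac{m(1+y/L)}L\Big)^je^{L-m(1+y/L)}\frac{\be\,dy}{(1+y/L)^{\be+1}}\to\frac\be\del. \]
By (\ref{eq:bt}), the weights above $2$ contribute at most $s^{-2^\del+o(1)}$ to the expectation. This is negligible because $\pi_j(L)/L=s^{-1+o(1)}$. \qed

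\subsection{Stein's Method given the Vertex Set}
For $u\in\bX$, let $f_{j,t}(u)$ be the conditional probability, given $\cP_s$, that a vertex added to $G_s(t)$ at $u$ has at most $j$ neighbours in $\cP_s$. Let $\bar g(t)=\int_\bX\int_\bX g_t\,d\mu\,d\mu$. The next lemma is used both for Poisson convergence and for connectivity.

\begin{lem}\label{lem:pair}
\begin{enumerate}[(i)]
\item For all $u,v\in\bX$, possibly equal, $E[f_{j,t}(u)f_{j,t}(v)]\le P\big(Po(s\Psi(2t))\le2j\big)$.
\item If $t=s^{-1/\del+o(1)}$, then $\bar g(t)\le s^{-1+o(1)}$.
\end{enumerate}
\end{lem}

\noindent\textbf{Proof of Lemma~\ref{lem:pair}.}
Add two vertices at $u$ and $v$, with conditionally independent edges. The expectation in (i) is the probability that each of them has at most $j$ neighbours in $\cP_s$. Since $w_u,w_v\ge1$ and $y\mapsto1-e^{-y}$ is concave, a point $(z,w)$ is adjacent to at least one of them with probability at least
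\[ 1-e^{-tw(|z-x_u|^{-\al}+|z-x_v|^{-\al})}\ge\tfrac12\big(1-e^{-2tw|z-x_u|^{-\al}}\big)+\tfrac12\big(1-e^{-2tw|z-x_v|^{-\al}}\big). \]
The number of such points of $\cP_s$ is therefore Poisson with mean at least $s\Psi(2t)$, which proves (i). For (ii), inequality (\ref{eq:power}) gives $\bar g(t)\le t^pE[W^p]^2I(\al p)$, and the constant is finite for every $p<\del$. \qed

\medskip
Put $\omega_s=2$ if $\be>\ga$, and $\omega_s=1+L^{-1/2}$ otherwise. Let $N$ be the number of vertices of $G_s(t_s)$ with weight at most $\omega_s$ and degree at most $k$. Let $\Lam=E[N\mid\cP_s]$ and $\nu=E[N]$, and abbreviate $f=f_{k,t_s}$. By Lemma~\ref{lem:one} and (\ref{eq:means}),
\begin{equation}
\nu\to e^{-\xi},\qquad P(N=D_k=D_{\le k})\to1.
\label{eq:N}
\end{equation}

\begin{thm}\label{thm:stein}
For all $\al,\be>0$ we have $d_{TV}(N,Po(\Lam))\le s^{1-2^\del+o(1)}$.
\end{thm}

\noindent\textbf{Proof of Theorem~\ref{thm:stein}.}
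We use the following form of the Stein--Chen bound \cite[Theorem 2.G and Corollary 2.C.4]{BHJ}. If finitely many indicators $I_i$ are increasing functions of a common family of independent random variables, then
\begin{equation}
d_{TV}\Big(\sum_iI_i,\ Po\Big(\sum_iE[I_i]\Big)\Big)\le\sum_iE[I_i]^2+\sum_{i\ne j}\mathrm{Cov}(I_i,I_j).
\label{eq:BHJ}
\end{equation}
Given $\cP_s$, the indicators $I_u=1\{\deg u\le k\}$ are increasing functions of the exponential variables. Given also the state of the edge $uv$, the indicators $I_u$ and $I_v$ are independent. Hence
\[ \mathrm{Cov}(I_u,I_v\mid\cP_s)=g_{t_s}(u,v)(1-g_{t_s}(u,v))\Delta_u\Delta_v, \]
where $\Delta_u$ is the conditional probability that $u$ has exactly $k$ neighbours in $\cP_s\setminus\{u,v\}$, and likewise for $\Delta_v$. Apply (\ref{eq:BHJ}) conditionally and take expectations. By the Mecke formula,
\[ d_{TV}(N,Po(\Lam))\le\big(s+s^2\bar g(t_s)\big)\sup_{u,v}E[f(u)f(v)]. \]
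Lemma~\ref{lem:pair}, (\ref{eq:t}) and (\ref{eq:bt}) complete the proof. \qed

\subsection{Proof of Theorem~\ref{thm:poisson}}
Suppose first that $\be<\ga$. Then $\be<1$, and $t_s$ is of order $s^{-1/\be}(\log s)^{1/\be}$ by (\ref{eq:t}). Theorem~\ref{thm:law}(ii), which is proved independently in Section~\ref{sec:heavy}, gives $\tau_k\le\sigma_k\le t_s$ whp. This is part (iii).

Now let $\be\ge\ga$. By (\ref{eq:N}) and Theorem~\ref{thm:stein}, it is enough to find the limit in distribution of $\Lam$. We start with its second moment.

Add two vertices $u,v$ of weight at most $\omega_s$, and put $m_u=m(w_u)$, $m_v=m(w_v)$. The numbers of points of $\cP_s$ adjacent to both, to $u$ only and to $v$ only are independent Poisson variables. Denote their means by $\chi$, $m_u-\chi$ and $m_v-\chi$. With $t'=\omega_st_s$ we have $\chi\le\chi_s(x_u-x_v)$, where
\[ \chi_s(x)=s\int_SE\Big[\big(1-e^{-t'W|z|^{-\al}}\big)\big(1-e^{-t'W|z-x|^{-\al}}\big)\Big]dz. \]
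Let $e_n(y)=\sum_{i\le n}y^i/i!$, so that $E[f(u)]=e^{-m_u}e_k(m_u)$. Termwise comparison gives $e_{k-j}(y)\le(k/y)^je_k(y)$ for $0\le j\le k$. Since $m_u,m_v\ge L$,
\begin{align*}
E[f(u)f(v)]&=e^{-m_u-m_v+\chi}\sum_{j=0}^k\frac{\chi^j}{j!}\,e_{k-j}(m_u-\chi)\,e_{k-j}(m_v-\chi)\\
&\le E[f(u)]\,E[f(v)]\,e^{(1+k^2/L^2)\chi}.
\end{align*}
Adding a vertex can only increase degrees. The Mecke formula therefore gives
\[ E[\Lam^2]\le s\int E[f(u)^2]\,\mu(du)+s^2\iint E[f(u)f(v)]\,\mu(du)\mu(dv), \]
with integrals over $S\times[1,\omega_s]$. Put $\kappa=(2^\del-1)/2$ and $\rho_s^d=s^{\kappa-1}$. We use Lemma~\ref{lem:pair}(i) for the first integral and for pairs at distance at most $\rho_s$, and the preceding estimate for the other pairs. As $E[f(u)]$ depends only on $w_u$, we obtain
\begin{equation}
E[\Lam^2]\le\nu^2\int_{x\in S:\,|x|>\rho_s}e^{(1+k^2/L^2)\chi_s(x)}\,dx+s^{-\kappa+o(1)}.
\label{eq:second}
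\end{equation}

\medskip
\noindent\emph{The case $\be>\ga$.} Here $\del=\ga$. Let $p'=\min\{1,\be-\ga\}$ and $0<p<\ga$, so that $E[W^{p+p'}]<\infty$. If $|x|>\rho_s$, then for every $z$ one of $|z|$, $|z-x|$ exceeds $\rho_s/2$. Apply (\ref{eq:power}) with exponent $p'$ to the corresponding factor in $\chi_s(x)$, and with exponent $p$ to the other factor. This gives
\[ \chi_s(x)\le Cs\,t_s^p\,(t_s\rho_s^{-\al})^{p'}\le s^{1-p/\ga-\kappa p'/\ga+o(1)}, \]
where we used (\ref{eq:t}) and $\al/d\le1/\ga$. The exponent is negative when $p$ is close to $\ga$. By (\ref{eq:second}) we get $\mathrm{Var}(\Lam)=O(s^{-c})$, and so $\Lam\to e^{-\xi}$ in probability.

For the rate, recall that $d_{TV}(Po(\lam),Po(\lam'))\le|\lam-\lam'|$. Therefore
\[ d_{TV}\big(D_{\le k},Po(E[D_{\le k}])\big)\le2E[D_{\le k}-N]+d_{TV}(N,Po(\Lam))+E|\Lam-\nu|. \]
Since $\omega_s=2$, (\ref{eq:bt}) gives $E[D_{\le k}-N]\le s^{1-2^\del+o(1)}$. All three terms are thus $O(s^{-c})$.

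\medskip
\noindent\emph{The case $\be=\ga$.} Let $h$ be as in (\ref{eq:M}), and put $h=0$ if $\al=d$. In Lemma~\ref{lem:Psi} we have $q=1$ if $\al\ne d$ and $q=2$ if $\al=d$. In either case (\ref{eq:t}) gives
\begin{equation}
st_s^\be\to h.
\label{eq:h}
\end{equation}
For $\ep\ge0$ let
\[ K_\ep(x)=\int_{S\times(\ep,\infty)}\big(1-e^{-y|z|^{-\al}}\big)\big(1-e^{-y|z-x|^{-\al}}\big)\,\mu(dz,dy),\qquad K=K_0. \]
The following lemma is proved at the end of this subsection.

\begin{lem}\label{lem:M}
Let $\be=\ga$. Then $\int_Se^{h'K(x)}dx<\infty$ for some $h'>h$. If $\al\ne d$, then $E[M_\ep^2]=\int_Se^{hK_\ep(x)}dx$, and $M_\ep$ converges almost surely and in $L^2$ as $\ep\downarrow0$. The limit $M$ is almost surely positive, with mean one and positive variance.
\end{lem}

The substitution $y=t'w$ shows that $\chi_s\le s(t')^\be K$. As $\omega_s\to1$, we deduce from (\ref{eq:second}), (\ref{eq:h}) and dominated convergence that
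\begin{equation}
\limsup E[\Lam^2]\le e^{-2\xi}\int_Se^{hK(x)}dx.
\label{eq:second2}
\end{equation}
If $\al=d$, then $h=0$ and so $\mathrm{Var}(\Lam)\to0$. This completes the proof of (i).

Let $\al\ne d$ and fix $\ep>0$. Call $v\in\cP_s$ a hub if $t_sw_v>\ep$. Put
\[ H_s=\{(x_v,t_sw_v):v\mbox{ is a hub}\},\qquad \Lam_\ep=E[\Lam\mid H_s]=E[N\mid H_s]. \]
For large $s$ no hub has weight at most $\omega_s$, and $H_s$ is a Poisson process on $S\times(\ep,\infty)$ with intensity $st_s^\be\mu$. By (\ref{eq:h}) it converges in total variation to $\Pi^h_\ep$. Let
\[ b_\ep=h\int_{S\times(\ep,\infty)}\big(1-e^{-y|z|^{-\al}}\big)\mu(dz,dy)=-\log E\big[e^{-Z_{\Pi^h_\ep}(0)}\big]. \]

Condition on $H_s=H$ and add a vertex $(x,w)$ with $w\le\omega_s$. It is adjacent to no hub with probability $e^{-wZ_H(x)}$. Independently, the number of its other neighbours is Poisson with mean $m(w)-b_\ep+o(1)$, uniformly in $w$, by (\ref{eq:h}). Since $m(w)\to\infty$, this number is at most $k$ with probability $(e^{b_\ep}+o(1))P(Po(m(w))\le k)$. It is at most $k-1$ with a probability of smaller order. The Mecke formula for the vertices that are not hubs now gives, for every fixed finite $H$,
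\[ E[N\mid H_s=H]\to e^{-\xi}\int_Se^{b_\ep-Z_H(x)}dx. \]
Hence $\Lam_\ep\xrightarrow{d}e^{-\xi}M_\ep$, and Fatou's lemma gives $\liminf E[\Lam_\ep^2]\ge e^{-2\xi}E[M_\ep^2]$. Together with (\ref{eq:second2}), this shows that
\[ \limsup E[(\Lam-\Lam_\ep)^2]=\limsup\big(E[\Lam^2]-E[\Lam_\ep^2]\big)\le e^{-2\xi}\int_S\big(e^{hK(x)}-e^{hK_\ep(x)}\big)dx. \]
As $\ep\downarrow0$ the right side tends to zero and $M_\ep\to M$. It follows that $\Lam\xrightarrow{d}e^{-\xi}M$, and so $D_k\xrightarrow{d}Po(e^{-\xi}M)$. The variance of this limit exceeds its mean by $e^{-2\xi}\mathrm{Var}(M)>0$, so it is not Poisson. This proves (ii). \qed

\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:M}.}
Let $F=\int_0^\infty(1-e^{-y})^2\be y^{-\be-1}dy$, which is finite as $\be\le1$. The Cauchy--Schwarz inequality in $y$ gives
\[ K(x)\le F\int_S|z|^{-\al\be/2}|z-x|^{-\al\be/2}dz. \]
If $\al<d$, then $\be=1$ and $K\le FI(\al)$ is bounded.

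If $\al\ge d$, then $\al\be=d$. The points $z$ within distance $|x|/2$ of $0$ or of $x$ contribute at most a constant to the last integral. Elsewhere we bound the integrand by $\frac12(|z|^{-d}+|z-x|^{-d})$. Thus
\[ K(x)\le C+Fd\theta_d\log(1/|x|), \]
and $e^{h'K}$ is integrable whenever $h'F\theta_d<1$. This settles the case $\al=d$, where $h=0$. If $\al>d$, then $\be<1$, and the identity $(1-e^{-y})^2=2(1-e^{-y})-(1-e^{-2y})$ gives $F=(2-2^\be)\Gamma(1-\be)$. Hence $hF\theta_d=2-2^\be<1$, and the first assertion follows.

Let $\al\ne d$ and write $\Pi=\Pi^h$. The restrictions of $\Pi$ to disjoint sets are independent, so $M_\ep$ is a martingale of mean one as $\ep$ decreases. The Laplace functional gives $E[M_\ep^2]=\int_Se^{hK_\ep}$, which increases to $\int_Se^{hK}\in(1,\infty)$. The martingale therefore converges almost surely and in $L^2$, and its limit has mean one and positive variance.

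It remains to prove positivity. Fix $\ep$, and let $n$ be the smallest positive integer for which $A=\{x:Z_{\Pi_\ep}(x)\le n\}$ has volume at least $\frac12$. For $\ep'<\ep$,
\[ M_{\ep'}\ge e^{-n}\int_A\exp\big(b_{\ep'}-b_\ep-Z_{\Pi_{\ep'}\setminus\Pi_\ep}(x)\big)dx. \]
Given $\Pi_\ep$, the integral has mean at least $\frac12$ and variance at most $v_\ep=\int_S(e^{h(K-K_\ep)}-1)$. Chebyshev's inequality gives $P(M_{\ep'}<e^{-n}/4)\le16v_\ep$. Letting $\ep'\downarrow0$, we get $P(M=0)\le16v_\ep$. Finally, $v_\ep\to0$ as $\ep\downarrow0$ by dominated convergence. \qed

\subsection{Proof of Theorems~\ref{thm:hitting} and \ref{thm:law} for $\be\ge\ga$}
Define $t_*$ by $s\Psi(t_*)=\log s$. Let $\cQ$ be the set of vertices of weight at least $2$. For disjoint sets of vertices put $\vp(A,B)=\sum_{u\in A,v\in B}\vp(u,v)$. We need two lemmas, which are proved after the main argument. The second is a standard reliability bound (compare \cite{LP,Alon}).

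\begin{lem}\label{lem:cut}
Let $\be\ge\ga$. There is a $c_1>0$ such that, for each fixed $J\ge1$, the following holds whp. All disjoint $A,B\subset\cP_s$ with $|A|,|B|\ge J$ and $|\cQ\setminus(A\cup B)|\le k$ satisfy
\[ t_*\vp(A,B)\ge c_1J\log s. \]
\end{lem}

\begin{lem}\label{lem:rel}
On a set of $n$ nodes, let each pair $ij$ be an edge independently with probability $1-e^{-\lam_{ij}}$. Suppose that $\sum_{i\in A,j\notin A}\lam_{ij}\ge\Theta$ for every nonempty proper subset $A$. Then the graph is disconnected with probability at most $ne^{-\Theta/2}$.
\end{lem}

Fix an integer $J>10(k+1)/c_1$, and put
\[ t_0=\tfrac35t_*,\qquad t_1=\tfrac45t_*,\qquad t_2=2t_*. \]
Call a vertex \emph{poor} if its degree in $G_s(t_0)$ is at most $J+k$, and \emph{rich} otherwise. We claim that the following hold whp.
\begin{enumerate}[(a)]
\item $t_1<\tau_k\le t_2$.
\item No two poor vertices are adjacent in $G_s(t_2)$.
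\item For every $R\subset\cP_s$ with $|R|\le k$, the rich vertices outside $R$ lie in a single component of $G_s(t_1)-R$.
\end{enumerate}

These properties imply that $\sigma_k=\tau_k$. Indeed, delete a set $R$ of at most $k$ vertices from $G_s(\tau_k)$. By (a) and (c) the remaining rich vertices lie in one component. Every remaining poor vertex still has a neighbour, and that neighbour is rich by (a) and (b). Theorem~\ref{thm:law}(i) then follows from Theorem~\ref{thm:poisson}(i),(ii) and (\ref{eq:N}), because $\tau_k\le t_s$ exactly when $D_{\le k}=0$.

To prove (a), note that $P(\tau_k>t_2)\le sP(Po(s\Psi(t_2))\le k)\to0$ by (\ref{eq:bt}). For each $\xi$ we have $t_1<t_s(\xi)$ when $s$ is large. Theorem~\ref{thm:poisson}(i),(ii) therefore gives
\[ \limsup P(\tau_k\le t_1)\le E[\exp(-e^{-\xi}M)], \]
where $M=1$ in the Poisson case. Since $M>0$ almost surely, the right side tends to zero as $\xi\to-\infty$.

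For (b), use the Mecke formula, Lemma~\ref{lem:pair} and (\ref{eq:bt}). The expected number of pairs of poor vertices that are adjacent in $G_s(t_2)$ is at most
\[ s^2\,\bar g(t_2)\sup_{u,v}E[f_{J+k,t_0}(u)f_{J+k,t_0}(v)]\le s^{1-(6/5)^\del+o(1)}\to0. \]

For (c), the expected number of poor vertices in $\cQ$ is at most $sP(Po(s\Psi(2t_0))\le J+k)$, which also tends to zero. So whp all vertices of $\cQ$ are rich, $|\cP_s|\le2s$, and the conclusion of Lemma~\ref{lem:cut} holds. Condition on $\cP_s$ and $G_s(t_0)$ with these properties, and fix $R$.

Take as nodes the components of $G_s(t_0)-R$ that contain a rich vertex. Each has at least $J$ vertices, and together they contain $\cQ\setminus R$. By the lack of memory of the exponential law, two nodes $V,V'$ are joined by an edge of $G_s(t_1)$ with probability $1-\exp(-t_*\vp(V,V')/5)$, independently for different pairs. By Lemma~\ref{lem:cut}, we may apply Lemma~\ref{lem:rel} with $\Theta=(c_1J/5)\log s$. Summing over $R$, we find that (c) fails with conditional probability at most
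\[ (2s+1)^k\cdot2s\cdot s^{-c_1J/10}, \]
which tends to zero by the choice of $J$. \qed

\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:cut}.}
Suppose first that $\be>\ga$. Divide $S$ into congruent cubes of side $\ell$, where
\[ 1/\ell=\big\lfloor(2^{-\be}s/(20\log s))^{1/d}\big\rfloor. \]
The number of points of $\cQ$ in a cube is Poisson with mean at least $20\log s$. Since $P(Po(\lam)\le\lam/2)\le e^{-\lam/8}$, whp every cube contains at least $10\log s$ of them. Assume that this is so.

For $x\in S$ consider the following sum over the cubes $Q$:
\[ \Sigma(x)=t_*\sum_Q\big(\mathrm{dist}(x,Q)+2\sqrt d\,\ell\big)^{-\al}\ge t_*\ell^{-d}\int_S\big(|z|+2\sqrt d\,\ell\big)^{-\al}dz. \]
In the cases $\al>d$, $\al=d$ and $\al<d$, the integral is of order $\ell^{d-\al}$, $\log(1/\ell)$ and $1$ respectively. By (\ref{eq:t}), $t_*$ is of order $\ell^\al$, $\ell^d/\log(1/\ell)$ and $\ell^d$ in the same three cases. Hence $\Sigma(x)\ge c$ for all $x$, with $c$ independent of $J$.

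Let $A,B$ be as in the lemma. Every cube contains at least $\log s$ points of one of these two sets, and we label the cube with such a set. Suppose that all labels agree, say they are all $B$. Since the weights are at least one,
\[ t_*\vp(A,B)\ge\sum_{u\in A}\Sigma(x_u)\log s\ge cJ\log s. \]
Otherwise two cubes $Q_A,Q_B$, labelled $A$ and $B$, have a common boundary point $x$. The cubes of one label, say $B$, account for at least half of $\Sigma(x)$. A point of $Q_A$ and a point of a cube $Q$ are at distance at most $\mathrm{dist}(x,Q)+2\sqrt d\,\ell$. Pairing the points of $A$ in $Q_A$ with the points of $B$ in the cubes labelled $B$, we get
\[ t_*\vp(A,B)\ge\tfrac12\Sigma(x)(\log s)^2\ge cJ\log s \]
for large $s$.

Now suppose that $\be=\ga$. Call a vertex \emph{heavy} if its weight is at least $t_*^{-2/3}$. For large $s$ all heavy vertices are in $\cQ$. Let $\lam=60^{1/\be}$ and
\[ X(x)=\sum_{v\ \mathrm{heavy},\ x_v\ne x}\min\{1,\lam t_*w_v|x-x_v|^{-\al}\}. \]
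For $b\ge1$, the law of $W$ given $W\ge b$ is that of $bW$. By Lemma~\ref{lem:Psi}, with $\del=\be$ and $q\le2$,
\[ E[X(x)]\ge st_*^{2\be/3}\,\Psi(\lam t_*^{1/3})\sim\lam^\be3^{-q}\log s. \]
So $E[X(x)]\ge6\log s$ for large $s$. Since $1-e^{-y}\ge y/2$ on $[0,1]$, the Laplace functional gives $E[e^{-X(x)}]\le s^{-3}$. Hence $P(X(x)\le\log s)\le s^{-2}$. By the Mecke formula, whp $X(x_u)>\log s$ for all $u\in\cP_s$. Assume that this is so.

If both $A$ and $B$ contain a heavy vertex, that pair alone gives $t_*\vp(A,B)\ge ct_*^{-1/3}$, which grows like a power of $s$. Otherwise one of the sets, say $A$, contains none. Then all but at most $k$ heavy vertices belong to $B$, and
\[ \lam t_*\vp(A,B)\ge\sum_{u\in A}(X(x_u)-k)\ge J(\log s-k). \]
We can therefore take $c_1=1/(2\lam)$. \qed

\medskip
\noindent\textbf{Proof of Lemma~\ref{lem:rel}.}
Let the edge $ij$ appear at an exponential time of rate $\lam_{ij}$, so that the graph in question is the one seen at time $1$. Let $C_t$ be the number of components at time $t$. While $C_t\ge2$, edges leave each component at total rate at least $\Theta$. So $C_t$ drops by one at rate at least $C_t\Theta/2$. It follows that $\frac d{dt}E[C_t-1]\le-\frac\Theta2E[C_t-1]$, and $P(C_1\ge2)\le E[C_1-1]\le ne^{-\Theta/2}$. \qed

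\subsection{Proof of Theorems~\ref{thm:hitting} and \ref{thm:law} for $\be<\ga$}\label{sec:heavy}
Write $\Pi=\Pi^1$ and fix $p\in(\be,\ga)$. The variable $Y_\ep=Z_{\Pi\setminus\Pi_\ep}(0)$ is independent of $\Pi_\ep$. As $y\mapsto y^p$ is subadditive,
\[ E[Y_\ep^p]\le I(\al p)\int_0^\ep\be y^{p-\be-1}dy. \]
Thus $Y_\ep$ is finite and tends to zero in probability as $\ep\downarrow0$. Let $x_\ep$ be a point, depending only on $\Pi_\ep$, at which the infimum defining $\zeta_k(\Pi_\ep)$ is attained. Then
\[ \zeta_k(\Pi_\ep)\le\zeta_k(\Pi)\le\zeta_k(\Pi_\ep)+Z_{\Pi\setminus\Pi_\ep}(x_\ep), \]
and the last term has the law of $Y_\ep$. Hence $\zeta_k(\Pi_\ep)\uparrow\zeta_k(\Pi)<\infty$ almost surely. If $\Pi$ has $k+1$ points with $y>b$, then $\zeta_k(\Pi)\ge b(\sqrt d/2)^{-\al}$. This happens almost surely for some $b>0$, and with positive probability for each $b$. So $\zeta_k(\Pi)$ is positive and not constant.

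We realize the vertex sets for all $s$ as
\[ \cP_s=\{(z,s^{1/\be}y):\ (z,y)\in\Pi,\ y\ge s^{-1/\be}\}, \]
which has the correct intensity. Fix $\ep>0$ and $\vt\in(0,\frac14)$. Condition on $H=\Pi_\ep$, and suppose that $|H|\ge k+2$. For large $s$ the points of $H$ give vertices of $\cP_s$, which we call hubs. Put
\[ \zeta=\zeta_k(H)>0,\qquad T=\zeta^{-1}s^{-1/\be}\log s. \]
Until the last paragraph of the proof, all probabilities are conditional on $H$.

\medskip
\noindent\emph{Upper bound.} Fix $\lam>0$. For two hubs $u,v$ we have $T\vp(u,v)\to\infty$, so whp the hubs form a clique in $G_s(\lam T)$. In this graph, any other vertex $(x,w)$ has at most $k$ neighbours among the hubs with probability at most
\begin{equation}
\sum_{R\subset H,\ |R|\le k}s^{-\lam wZ_{H\setminus R}(x)/\zeta}\le2^{|H|}s^{-\lam}.
\label{eq:hub}
\end{equation}
Taking $\lam=1+\vt$, we see that $\tau_k\le(1+\vt)T$ whp.

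\medskip
\noindent\emph{Equality of the thresholds.} Now call a vertex poor if it is not a hub and is adjacent to at most $k$ hubs in $G_s(\frac34T)$. By (\ref{eq:hub}) and Lemma~\ref{lem:pair}(ii), the expected number of pairs of poor vertices that are adjacent in $G_s(2T)$ is at most
\[ s^2\,\bar g(2T)\,4^{|H|}s^{-3/2}\le s^{-1/2+o(1)}. \]
So whp there is no such pair, and the hubs form a clique in $G_s(\frac34T)$. Suppose in addition that $\frac34T\le\tau_k\le2T$, and delete at most $k$ vertices from $G_s(\tau_k)$. The remaining hubs form a nonempty clique. Every other remaining vertex that is not poor is adjacent to this clique. Every remaining poor vertex has a remaining neighbour, which is not poor. Hence $\sigma_k=\tau_k$.

\medskip
\noindent\emph{Lower bound.} Let $t=(1-\vt)T$. By continuity there are a ball $B\subset S$ and a set $R\subset H$, with $|R|\le k$, such that $Z_{H\setminus R}\le(1+\vt/4)\zeta$ on $B$. A \emph{candidate} is a vertex with position in $B$ and weight at most $1+\vt/4$. For large $s$ no candidate is a hub, and the number of candidates is Poisson with mean $bs$ for some $b=b(H,\vt)>0$.

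Call a candidate $u$ \emph{spoilt} if it is adjacent in $G_s(t)$ to another candidate, or if the points of $\Pi\setminus H$ other than $u$ contribute more than $\vt\zeta/4$ to $Z_\Pi(x_u)$. Put $\varrho=P(Y_\ep>\vt\zeta/4\mid H)$. By the Mecke formula and (\ref{eq:power}), the expected number of spoilt candidates is at most
\[ bs\big(s(4t)^pI(\al p)+\varrho\big)=bs(\varrho+o(1)), \]
because $p>\be$. By Markov's inequality, with probability at least $1-2\varrho-o(1)$ there are at least $bs/3$ candidates that are not spoilt.

Condition further on $\Pi$ and on the edges of $G_s(t)$ between candidates. The edges from different candidates to the other vertices are then independent. A candidate that is not spoilt has no neighbour outside $R$ with probability at least
\[ s^{-(1-\vt)(1+\vt/4)(1+\vt/2)}\ge s^{-1+\vt/4}. \]
Among $bs/3$ such candidates, whp one therefore has degree at most $k$. This shows that
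\[ \limsup P(\tau_k\le(1-\vt)T\mid H)\le2\varrho. \]

Combining the three steps and averaging over $H$, we find that the event
\[ \sigma_k=\tau_k\qquad\mbox{and}\qquad\Big|\zeta_k(\Pi_\ep)\,\frac{s^{1/\be}\tau_k}{\log s}-1\Big|\le\vt \]
fails with probability at most
\[ P(|\Pi_\ep|<k+2)+2P\big(Y_\ep>\vt\zeta_k(\Pi_\ep)/4\big)+o(1). \]
The first two terms tend to zero as $\ep\downarrow0$, since $Y_\ep\to0$ in probability and $\zeta_k(\Pi_\ep)\uparrow\zeta_k(\Pi)>0$. As $\vt$ is arbitrary, Theorems~\ref{thm:hitting} and \ref{thm:law}(ii) follow. \qed

\end{document}
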